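\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\mC{\mathcal{C}}
\def\mD{\mathcal{D}}
\def\mJ{\mathcal{J}}
\def\mP{\mathcal{P}}
\def\tr{{\rm tr}}
\def\dv{{\rm div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Positive mass with multiple time dimensions]
{Positive mass with multiple time dimensions: the noncommutative case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g,k^1,\dots,k^m)$ be an asymptotically flat spin initial data set with $n\geq 3$ and $m\geq 2$ time dimensions. We show that the energy condition $\mu\geq\|\mJ\|_{\tr}+c\sum_{\alpha<\beta}\|[k^\alpha,k^\beta]\|_{\tr}$ implies the positive mass inequality if and only if $c\geq\frac12$. We also construct vacuum data of negative energy on $\R^n$, arbitrarily close to the trivial data. In particular, the commutativity hypothesis in the positive mass theorem of Hirsch-Payne-Zhang cannot be removed.
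\end{abstract}

\maketitle

\section{Introduction}\label{s0}

The positive mass theorem of Schoen-Yau \cite{SY81} and Witten \cite{W81} says that the energy and the momentum of an asymptotically flat initial data set with the dominant energy condition satisfy $E\geq |P|$. Witten's proof applies to spin manifolds of any dimension. For the general case, see \cite{EHLS16}, \cite{BW26} and \cite{HKLZ26}.

This paper concerns initial data sets with {\it several} time dimensions. We follow the definitions of Hirsch-Payne-Zhang \cite{HPZ26}. Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\geq 3$, and let $k^1,\dots,k^m$ be symmetric $2$-tensors on $M$, which we also view as endomorphisms of $TM$. Set $\pi^\alpha=k^\alpha-(\tr\, k^\alpha)g$ and
\begin{align}\label{0.1}
\mu=\frac12\Big(R_g+\sum_{\alpha=1}^m\big((\tr\, k^\alpha)^2-|k^\alpha|^2\big)\Big),\qquad J^\alpha=\dv\,\pi^\alpha,
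\end{align}
where $R_g$ is the scalar curvature. The data are called asymptotically flat if the complement of a compact subset of $M$ is identified with the exterior of a ball in $\R^n$, on which $g_{ij}-\delta_{ij}\in C^{2,1/2}_{-q}$ and $k^\alpha\in C^{1,1/2}_{-1-q}$ for some $q>\frac{n-2}2$, and if $\mu$ and the $J^\alpha$ are integrable. With $b_n=(n-1){\rm vol}(S^{n-1})$, the energy and the momenta are
\begin{align}\label{0.2}
E=\frac1{2b_n}\lim_{r\to\infty}\int_{|x|=r}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x_j}{r},\qquad
P^\alpha_i=\frac1{b_n}\lim_{r\to\infty}\int_{|x|=r}\pi^\alpha_{ij}\frac{x_j}{r}.
\end{align}
Let $\mJ$ and $\mP$ be the $m\times n$ matrices with rows $J^\alpha$ and $P^\alpha$. We denote by $\|\cdot\|_{\tr}$ the trace norm of a matrix, that is, the sum of its singular values.

\begin{thm}[Hirsch-Payne-Zhang \cite{HPZ26}]\label{t0.1}
Let $(M,g,k^1,\dots,k^m)$, with $m\leq n$, be an asymptotically flat spin initial data set such that $\mu\geq\|\mJ\|_{\tr}$. If $k^1,\dots,k^m$ commute with each other, then $E\geq\|\mP\|_{\tr}$.
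\end{thm}

A related question had been considered by Chen-Hijazi-Zhang \cite{CHZ12} (see the comments on it in \cite{HPZ26}), and manifolds with boundary are studied by Fang \cite{F26}.

The commutativity hypothesis is empty when $m=1$, but it is very restrictive when $m\geq2$. In \cite{HPZ26}, it serves to cancel one term in a Witten type identity. It is also observed in \cite[\S 3]{HPZ26} that one may instead strengthen the energy condition, by adding to it $\lfloor\frac n2\rfloor$ times the comass norms of the commutators. Two questions remain. Does Theorem \ref{t0.1} hold with no assumption on the commutators? If not, how large a correction to the energy condition is needed?

Our main result answers both questions.

\begin{thm}\label{t0.2}
Let $n\geq3$ and $m\geq2$.

(i) Any asymptotically flat spin initial data set $(M^n,g,k^1,\dots,k^m)$ such that
\begin{align}\label{0.3}
\mu\geq\|\mJ\|_{\tr}+\frac12\sum_{\alpha<\beta}\big\|[k^\alpha,k^\beta]\big\|_{\tr}
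\end{align}
satisfies $E\geq\|\mP\|_{\tr}$.

(ii) For any $0\leq c<\frac12$ and any $A\geq1$, there is a smooth asymptotically flat initial data set $(\R^n,g,k^1,\dots,k^m)$ with $E<0$ such that, at every point,
\begin{align}\label{0.4}
\mu>A\|\mJ\|_{\tr}+c\sum_{\alpha<\beta}\big\|[k^\alpha,k^\beta]\big\|_{\tr}.
\end{align}
\end{thm}

Part (i) is obtained by the argument of \cite{HPZ26}, with the commutator term estimated in the trace norm. The new point is part (ii). It shows that the constant given by the spinor method is the true threshold, even for the weaker inequality $E\geq0$, and that no change of the norm on $\mJ$ can lower it.

Without commutativity, the positivity of the energy fails even in vacuum, and for small data. By the trivial data we mean the Euclidean metric on $\R^n$ with all $k^\alpha=0$.

\begin{thm}\label{t0.3}
Let $n\geq3$, $m\geq2$ and $\frac{n-2}2<q<n-2$. Any neighborhood of the trivial data in $C^{2,1/2}_{-q}\times (C^{1,1/2}_{-1-q})^m$ contains smooth data with $\mu=0$, $\mJ=0$ and $E<0$.
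\end{thm}

The examples arise as follows. We start with a spacelike graph in Minkowski space, and take its second fundamental form as $k^2$. A beam of geodesics of the graph defines a divergence free symmetric tensor, and we take a small multiple of it as $\pi^1$. If the beam is deflected, this produces a momentum $P^1$ of first order, while $\mu$ changes only to second order. (That divergence free tensors on a curved asymptotically flat manifold may carry momentum is known from the work of Beig-\'O Murchadha \cite{BO96}.) The commutator $[k^1,k^2]$ is given by the torsion of the geodesics, and the key step is to construct a graph on which the deflection is almost as large as the torsion allows (cf. Lemma \ref{t1.3}). Finally, a boost in the first time direction converts the momentum into negative energy.

To put these pieces together, we use compactly supported corrections of the linearized constraints, as is usual in gluing constructions (cf. \cite{CS06} and \cite{D12}). All the linear problems involved are solved explicitly below.

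\section{Proof of Theorems \ref{t0.2} and \ref{t0.3}}\label{s1}

This section is organized as follows. Section \ref{s1.1} contains the proof of Theorem \ref{t0.2}(i). In Section \ref{s1.2}, we solve the linearized constraint equations on spacelike graphs. In Section \ref{s1.3}, we construct the deflected beam. In Section \ref{s1.4}, we obtain a first order variation of negative energy. In Section \ref{s1.5}, we pass to the nonlinear problem and prove Theorems \ref{t0.2}(ii) and \ref{t0.3}.

\subsection{The Witten identity with commutators}\label{s1.1}

Let $M$ be spin. As in \cite[\S2]{HPZ26}, the sum of $2^m$ copies of the spinor bundle carries parallel self-adjoint endomorphisms $\eta_1,\dots,\eta_m$ such that, for any local orthonormal frame $e_1,\dots,e_n$ acting by (skew-adjoint) Clifford multiplication,
\begin{align}\label{1.1}
e_ie_j+e_je_i=-2\delta_{ij},\qquad \eta_\alpha\eta_\beta+\eta_\beta\eta_\alpha=2\delta_{\alpha\beta},\qquad e_i\eta_\alpha+\eta_\alpha e_i=0.
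\end{align}
We sum over repeated indices. Set $A_i=\frac12k^\alpha_{ij}e_j\eta_\alpha$, which is self-adjoint, and
\begin{align}\label{1.2}
\widetilde\nabla_i=\nabla_i+A_i,\qquad \widetilde D=e_i\widetilde\nabla_i=D-\frac12(\tr\,k^\alpha)\eta_\alpha,
\end{align}
where $D$ is the Dirac operator. By (\ref{1.1}), one has
\begin{align}\label{1.3}
\sum_iA_i^2=\frac14\sum_\alpha|k^\alpha|^2-\frac14\sum_{\alpha<\beta}[k^\alpha,k^\beta]_{jl}\,e_je_l\eta_\alpha\eta_\beta.
\end{align}
The terms of $|\widetilde\nabla\psi|^2-|\widetilde D\psi|^2$ which are linear in the $k^\alpha$ add up to ${\rm Re}\langle\nabla_i\psi,\pi^\alpha_{ij}e_j\eta_\alpha\psi\rangle$. Thus (\ref{1.3}) and the Lichnerowicz formula give
\begin{multline}\label{1.4}
|\widetilde\nabla\psi|^2-|\widetilde D\psi|^2+\frac12\langle\psi,Q\psi\rangle\\
=\nabla_i\Big({\rm Re}\langle\psi,\nabla_i\psi+e_iD\psi\rangle+\frac12\pi^\alpha_{ij}\langle\psi,e_j\eta_\alpha\psi\rangle\Big),
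\end{multline}
where
\begin{align}\label{1.5}
Q=\mu+J^\alpha_je_j\eta_\alpha+\frac12\sum_{\alpha<\beta}[k^\alpha,k^\beta]_{jl}\,e_je_l\eta_\alpha\eta_\beta.
\end{align}

Let $H$ be a real $m\times n$ matrix with singular values $\sigma_s$. After orthogonal changes of the $e_i$ and of the $\eta_\alpha$, one has $H^\alpha_je_j\eta_\alpha=\sum_s\sigma_se_s\eta_s$. The operators $e_s\eta_s$ are commuting self-adjoint involutions. All joint signs occur, since $e_s$ anticommutes with $e_s\eta_s$ and commutes with the others. Hence the smallest eigenvalue of $H^\alpha_je_j\eta_\alpha$ is $-\|H\|_{\tr}$.

If $F$ is skew-symmetric, then in a suitable frame $F_{jl}e_je_l=2\sum_a\lambda_ae_{2a-1}e_{2a}$, with $\|F\|_{\tr}=2\sum_a|\lambda_a|$. So the operator norm of $F_{jl}e_je_l\eta_\alpha\eta_\beta$ is at most $\|F\|_{\tr}$. It follows that (\ref{0.3}) implies $Q\geq0$.

We now use the analytic part of Witten's argument, as carried out in \cite[\S3]{HPZ26} (see also \cite[Chapter 8]{L19}), in which the hypotheses on the data enter only through the inequality $Q\geq0$. It shows that for any constant spinor $\psi_\infty$ on the end, there is a solution of $\widetilde D\psi=0$ asymptotic to $\psi_\infty$, and that the integral over $M$ of the right hand side of (\ref{1.4}) equals
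\begin{align}\label{1.6}
\frac{b_n}2\Big(E|\psi_\infty|^2+\big\langle\psi_\infty,P^\alpha_je_j\eta_\alpha\psi_\infty\big\rangle\Big).
\end{align}
Thus (\ref{1.6}) is nonnegative. Taking $\psi_\infty$ in the lowest eigenspace of $P^\alpha_je_j\eta_\alpha$, one gets Theorem \ref{t0.2}(i).

\subsection{The linearized constraints on spacelike graphs}\label{s1.2}

In the rest of the paper we take $m=2$. The general case follows by setting $k^\alpha=0$ for $\alpha\geq3$. We write $\mC=[k^1,k^2]$, and denote by $B_r(x)$ the open Euclidean ball, with $B_r=B_r(0)$.

Consider smooth data on $\R^n$, with one or two time dimensions, which are trivial outside a compact set. By a {\it variation} of these data we mean a collection $V=(\dot g,\dot k^\alpha)$ of smooth symmetric $2$-tensors such that for all $l\geq0$,
\begin{align}\label{1.7}
\partial^l\dot g=O\big(|x|^{2-n-l}\big),\qquad \partial^l\dot k^\alpha=O\big(|x|^{1-n-l}\big).
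\end{align}
We denote by $\dot\mu$, $\dot J^\alpha$, $\dot\mC$ and $\dot E$ the corresponding derivatives in the direction $V$. On an open set where the data are trivial, one has $\dot\mC=0$ and
\begin{align}\label{1.8}
\dot\mu=\frac12\partial_i\partial_j\big(\dot g_{ij}-(\tr\,\dot g)\delta_{ij}\big),\qquad
\dot J^\alpha_j=\partial_i\big(\dot k^\alpha_{ij}-(\tr\,\dot k^\alpha)\delta_{ij}\big).
\end{align}

The following lemma is well known (cf. \cite{D12}). We include a proof for completeness.

\begin{lemma}\label{t1.1}
Let $\Omega\subseteq\R^n$ be a connected open set. Any $\sigma_0\in C^\infty_c(\Omega)$ which is $L^2$-orthogonal to the affine functions is of the form $\partial_i\partial_jp_{ij}$. Any $\sigma\in C_c^\infty(\Omega,\R^n)$ which is $L^2$-orthogonal to the Euclidean Killing fields is of the form $\partial_ip_{ij}$. In both cases, $p$ is smooth, symmetric and compactly supported in $\Omega$.
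\end{lemma}

\begin{proof}
Assume first that $\Omega$ is a cube. Then a compactly supported function of integral zero is the divergence of a compactly supported vector field. Applying this twice, one gets $\sigma_0=\partial_i\partial_jU_{ij}$, and one takes for $p$ the symmetric part of $U$. Similarly, $\sigma_j=\partial_iU_{ij}$ for another $U$. Since $\int(U_{ij}-U_{ji})=-\int(x_i\sigma_j-x_j\sigma_i)=0$, one has $U_{ij}-U_{ji}=2\partial_lW_{lij}$ with $W_{lij}=-W_{lji}$ compactly supported. Then
$$p_{ij}=U_{ij}-\partial_l\big(W_{lij}-W_{ilj}-W_{jli}\big)$$
is symmetric and has divergence $\sigma$.

In general, cover the support by finitely many open cubes in $\Omega$, ordered so that each cube after the first meets an earlier one, and use a partition of unity. Starting from the last cube, move the moments of each piece to an earlier piece, by means of a correction supported in the intersection of the two cubes. This reduces the lemma to the case of a cube.
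\end{proof}

As the map $h\mapsto h-(\tr\,h)\delta$ is invertible, Lemma \ref{t1.1} solves the equations (\ref{1.8}) with compact support.

Let $\R^{n,1}$ be the Minkowski space, with metric $\langle\cdot,\cdot\rangle=\bar g=-dt^2+|dx|^2$ and flat connection $\overline\nabla$. By a {\it graph} we mean the graph $S\subset\R^{n,1}$ of a function $u\in C^\infty_c(\R^n)$ with $|du|<1$. We identify $S$ with $\R^n$. Its future unit normal is
\begin{align}\label{1.9}
\nu=N(\partial_t+\nabla u),\qquad N=\big(1-|du|^2\big)^{-1/2},
\end{align}
and one has $\partial_t=N\nu+Z$, where $Z$ is tangent to $S$ and $|Z|^2=N^2-1$. Let $g$ be the induced metric and $k(X,Y)=\langle\overline\nabla_X\nu,Y\rangle$. By the Gauss and Codazzi equations, $(g,k)$ are data with one time dimension such that $\mu=0$ and $J=0$.

\begin{lemma}\label{t1.2}
Let $S$ be a graph. Let $j$ be a smooth compactly supported one form on $S$, and let $\rho$ be a smooth function on $S$ which is a constant multiple of $|x|^{2-2n}$ near infinity. Then there is a variation of $(g,k)$ such that
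\begin{align}\label{1.10}
\dot\mu=\rho,\qquad\dot J=j,\qquad b_n\dot E=\int_S\big(N\rho+j(Z)\big)\,dv_g.
\end{align}
\end{lemma}

\begin{proof}
Let $h$ be a symmetric $2$-tensor on $\R^{n,1}$ and let $\dot G$ be the derivative at $\varepsilon=0$ of the Einstein tensor of $\bar g+\varepsilon h$. Differentiating the data induced on $S$ by $\bar g+\varepsilon h$, one gets $(\dot g,\dot k)$. By the Gauss and Codazzi equations,
\begin{align}\label{1.11}
\dot\mu=\dot G(\nu,\nu),\qquad\dot J=\dot G(\nu,\cdot)|_{TS}.
\end{align}

Let $v$ be a constant future unit timelike vector, and let $f,\,\varphi$ be functions which are invariant under translations along $v$, with $-(n-1)\Delta\varphi=f$ on the Euclidean space $v^\perp$. Consider the Newtonian field
\begin{align}\label{1.12}
h=2\varphi\big(\bar g+(n-1)v^\flat\otimes v^\flat\big).
\end{align}
The tensor $\bar h=h-\frac12(\tr_{\bar g}h)\bar g=2(n-1)\varphi\, v^\flat\otimes v^\flat$ is divergence free. Hence $\dot G=-\frac12\square\bar h=f\,v^\flat\otimes v^\flat$.

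Assume first that $\rho$ has compact support. Let $v_0,\dots,v_n$ be a basis of $\R^{n,1}$ consisting of future unit timelike vectors. The covector field along $S$ which takes the value $\rho$ on $\nu$ and restricts to $j$ on $TS$ can be written as $\sum_af_a\langle v_a,\nu\rangle v_a^\flat$, with $f_a\in C_c^\infty(S)$. The projection along $v_a$ is a diffeomorphism from $S$ onto $v_a^\perp$. So $f_a$ extends to a $v_a$-invariant function on $\R^{n,1}$ whose restriction to $v_a^\perp$ has compact support. Let $\varphi_a$ be its decaying potential, and let $h$ be the sum of the corresponding fields (\ref{1.12}). Then (\ref{1.7}) holds, and (\ref{1.11}) gives $\dot\mu=\rho$, $\dot J=j$.

In general, $\rho$ is the sum of a compactly supported function and a radial function $f$ which vanishes on a ball containing ${\rm supp}(u)$. For the latter, we use (\ref{1.12}) with $v=\partial_t$. The decaying radial potential is a linear combination of $|x|^{2-n}$ and $|x|^{4-2n}$ near infinity, so (\ref{1.7}) still holds.

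Finally, the one form $\dot G(\partial_t,\cdot)$ is divergence free, and $S$ coincides with $\{t=0\}$ outside a compact set. Thus
$$\int_S\dot G(\partial_t,\nu)\,dv_g=\int_{t=0}\dot G(\partial_t,\partial_t)\,dx=\frac12\int_{t=0}\big(\partial_i\partial_jh_{ij}-\Delta h_{ii}\big)\,dx=b_n\dot E,$$
which is the last identity in (\ref{1.10}).
\end{proof}

\subsection{Deflected geodesics and divergence free tensors}\label{s1.3}

Let $S$ be a graph. Along a unit speed geodesic of $S$, with parameter $s$ and velocity $T$, set $\tau=kT-k(T,T)T$. As vectors in $\R^{n,1}$, $T$ and $\nu$ satisfy
\begin{align}\label{1.13}
T'=k(T,T)\nu,\qquad\nu'=k(T,T)T+\tau.
\end{align}
We say that the geodesic is {\it escaping} if it tends to infinity as $s\to\pm\infty$. In this case, $T$ takes constant values $T_\pm\in\R^n$ for $\pm s$ large.

\begin{lemma}\label{t1.3}
For any $0\leq\kappa<1$, there is a graph with ${\rm supp}(u)\subset B_1$ carrying an escaping geodesic such that
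\begin{align}\label{1.14}
|T_+-T_-|>\kappa\int_{-\infty}^{\infty}N|\tau|\,ds.
\end{align}
If $\kappa=0$, then $u$ can be taken arbitrarily small in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
Both sides of (\ref{1.14}) are invariant under dilations of $\R^{n,1}$. So the condition on the support can be arranged at the end.

Take $\theta_0>0$ with $\tanh\theta_0>\kappa$. Let $\vartheta\in C_c^\infty(\R)$ be odd, with $|\vartheta|\leq1$ and $\vartheta=1$ on $[1,2]$, and set $\theta=\theta_0\vartheta$. Let $w\in C_c^\infty(\R)$ be odd and supported in $[-2,-1]\cup[1,2]$, with $w\geq0$ on $[1,2]$ and $\int_1^2w=1$. Let $X,\,Y$ be the solution of
\begin{align}\label{1.15}
X'=\theta'Y+w,\qquad Y'=\theta'X
\end{align}
which vanishes for $s$ near $-\infty$. Then
\begin{align}\label{1.16}
(X\cosh\theta-Y\sinh\theta)'=w\cosh\theta,\qquad(Y\cosh\theta-X\sinh\theta)'=-w\sinh\theta.
\end{align}
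By integrating (\ref{1.16}), one finds that for $s$ near $+\infty$,
\begin{align}\label{1.17}
X=0,\qquad Y=-2\sinh\theta_0.
\end{align}

Set $t(s)=\int_{-\infty}^s\sinh\theta$ and $z(s)=\int_0^s\cosh\theta$. Since $\theta$ is odd, $t(s)$ has compact support. In view of (\ref{1.17}), we can define $a,\,b\in C_c^\infty(\R)$ by
$$a(z(s))=t(s),\qquad b(z(s))=\frac{X(s)}{\cosh\theta(s)}.$$
Note that $|a'|\leq\tanh\theta_0$. Write $x=(y,x',z)\in\R\times\R^{n-2}\times\R$ and set
\begin{align}\label{1.18}
u_\varepsilon=\chi(y,x')\big(a(z)+\varepsilon\, y\,b(z)\big).
\end{align}
Here $0\leq\chi\leq1$ is a compactly supported function which equals $1$ near the origin, and whose gradient is so small that $|du_0|<1$. For small $\varepsilon\geq0$, $u_\varepsilon$ defines a graph $S_\varepsilon$.

The curve $s\mapsto(t(s),0,0,z(s))$ is a geodesic of $S_0$. Along it, one has
$$T=\sinh\theta\,\partial_t+\cosh\theta\,\partial_z,\qquad\nu=\cosh\theta\,\partial_t+\sinh\theta\,\partial_z,$$
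so that $N=\cosh\theta$, $k(T,T)=\theta'$ and $\tau=0$.

Consider the geodesic of $S_\varepsilon$ which agrees with this curve for $s$ near $-\infty$. It depends smoothly on $(s,\varepsilon)$. For small $\varepsilon$, it crosses a slab $\{|z|\leq z_0\}$ containing the support of $u_\varepsilon$ within a fixed interval of $s$, staying in the region where $\chi=1$, and it is a straight line afterwards. In particular, it is escaping. We compute on this interval.

By (\ref{1.9}) and (\ref{1.18}), the $y$-component of $\nu$ along the geodesic is $\nu_y=\varepsilon X+O(\varepsilon^2)$, and this expansion can be differentiated in $s$. From (\ref{1.13}) and (\ref{1.15}), one gets
\begin{align}\label{1.19}
T_y=\varepsilon Y+O(\varepsilon^2),\qquad\tau_y=\nu_y'-k(T,T)T_y=\varepsilon w+O(\varepsilon^2).
\end{align}
The $x'$-components of $\nu$ vanish, hence so do those of $T$ and $\tau$. Moreover, $\tau=O(\varepsilon)$ is orthogonal to $T$ and $\nu$, which span the $(t,z)$-plane when $\varepsilon=0$. So the $t$- and $z$-components of $\tau$ are $O(\varepsilon^2)$.

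From (\ref{1.17}) and (\ref{1.19}), one finds
\begin{align}\label{1.20}
|T_+-T_-|\geq2\varepsilon\sinh\theta_0+O(\varepsilon^2),\qquad\int N|\tau|\,ds=2\varepsilon\cosh\theta_0+O(\varepsilon^2).
\end{align}
This gives (\ref{1.14}) for small $\varepsilon>0$. If $\kappa=0$, one keeps $\vartheta$, $w$, $\chi$ and the final dilation fixed, and takes first $\theta_0$ and then $\varepsilon$ small.
\end{proof}

We fix a function $\chi_0\in C_c^\infty(B_4)$ which equals $1$ near $\overline{B_3}$.

\begin{lemma}\label{t1.4}
Let $0\leq c<\frac12$, and let $S$ be a graph given by Lemma \ref{t1.3} with $\kappa=2c$. Then there exist a smooth symmetric $2$-tensor $p$ on $S$ and a vector ${\bf p}\in\R^n$ such that
\begin{align}\label{1.21}
\dv\,p=0,\qquad\int_{B_4\setminus B_3}\dv(\chi_0p)\,dx=-{\bf p},\qquad|{\bf p}|>c\int_SN\big\|[p,k]\big\|_{\tr}\,dv_g.
\end{align}
\end{lemma}

\begin{proof}
Let $US$ be the unit tangent bundle of $S$. Let $\Gamma\subset US$ be a small piece of hypersurface which is transversal to the geodesic flow and passes through a velocity vector on the incoming ray of the geodesic in Lemma \ref{t1.3}. If $\Gamma$ is small enough, all geodesics through $\Gamma$ meet $B_1$ and are escaping. The flow then embeds $\Gamma\times\R$ as an open subset of $US$, and this embedding is proper on $K\times\R$ for any compact $K\subset\Gamma$. On $\Gamma\times\R$, the Liouville measure has the form $d\lambda\,ds$, with $\lambda$ a smooth positive measure on $\Gamma$.

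Take $0\leq f\in C_c^\infty(\Gamma)$ with $\int f\,d\lambda=1$. It extends to a smooth flow invariant function on $US$ which vanishes outside $\Gamma\times\R$. Set
\begin{align}\label{1.22}
p(x)=\int_{U_xS}f(x,v)\,v\otimes v\,dv,\qquad{\bf p}=\int_\Gamma f\,(T_+-T_-)\,d\lambda.
\end{align}
For any compactly supported vector field $W$ on $S$, one has
$$\int_S\langle p,\nabla W\rangle\,dv_g=\int_\Gamma f\int_{\R}\frac d{ds}\langle W,T\rangle\,ds\,d\lambda=0.$$
Thus $\dv\,p=0$.

Outside $B_1$, each of our geodesics consists of two straight rays. The function $\chi_0$ goes from $0$ to $1$ along the incoming ray, and from $1$ to $0$ along the outgoing one. Hence
$$\int_{B_4\setminus B_3}p(\nabla\chi_0,\cdot)\,dx=\int_\Gamma f\int_{\R}\frac{d\chi_0}{ds}\,T\,ds\,d\lambda=-{\bf p},$$
which is the second identity in (\ref{1.21}).

Finally, $[T\otimes T,k]=T\otimes\tau-\tau\otimes T$ has trace norm $2|\tau|$. By the triangle inequality,
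$$c\int_SN\big\|[p,k]\big\|_{\tr}\,dv_g\leq2c\int_\Gamma f\int_{\R}N|\tau|\,ds\,d\lambda.$$
The quantities $T_\pm$ and $\int N|\tau|\,ds$ are continuous on $\Gamma$. If $f$ is supported close enough to the given geodesic, the inequality in (\ref{1.21}) follows from (\ref{1.14}).
\end{proof}

\subsection{A variation of negative energy}\label{s1.4}

We call $\mD=(g,k^1,k^2)$ a {\it background} if it is a smooth initial data set on $\R^n$, trivial outside a compact set, with $\mu=0$, $\mJ=0$ and $\mC=0$.

We will use the following consequence of (\ref{0.1}). On an open set where $k^1=0$, the quantities $\dot\mu$ and $\dot J^2$ are those of the variation $(\dot g,\dot k^2)$ of the data $(g,k^2)$ with one time dimension, while
\begin{align}\label{1.23}
\dot J^1=\dv\big(\dot k^1-(\tr\,\dot k^1)g\big),\qquad\dot\mC=[\dot k^1,k^2].
\end{align}
The analogous statement holds where $k^2=0$, with $\dot\mC=[k^1,\dot k^2]$.

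\begin{prop}\label{t1.5}
(i) For any $0\leq c<\frac12$, there exist a background and a variation of it such that
\begin{align}\label{1.24}
\dot E<0,\qquad\dot\mJ=0,\qquad\dot\mu>c\big\|\dot\mC\big\|_{\tr}\ \ {\rm on}\ \ \R^n.
\end{align}
Moreover, near infinity one has $\dot\mC=0$ and $\dot\mu=\delta_0|x|^{2-2n}$ for some $\delta_0>0$.

(ii) There exist backgrounds, trivial outside a fixed ball and arbitrarily $C^\infty$-close to the trivial data, which admit a variation with $\dot E<0$, $\dot\mu=0$ and $\dot\mJ=0$.
\end{prop}

\begin{proof}
We first prove (i).

\smallskip\noindent{\it Step 1. A compactly supported variation.}
Let $S$, $p$ and ${\bf p}$ be as in Lemma \ref{t1.4}, and denote by $(g_S,k_S)$ the data of $S$. The function $\|[p,k_S]\|_{\tr}$ is continuous and supported in $B_1$. By (\ref{1.21}), there is $0\leq\rho\in C_c^\infty(B_3)$ such that
\begin{align}\label{1.25}
\rho>c\big\|[p,k_S]\big\|_{\tr}\ \ {\rm on}\ \ \overline{B_2},\qquad{\bf e}:=\int_SN\rho\,dv_{g_S}<|{\bf p}|.
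\end{align}
Let $(\dot g,\dot k^2)$ be the variation of $(g_S,k_S)$ given by Lemma \ref{t1.2} for this $\rho$ and $j=0$. Set $\dot k^1=p-\frac{\tr\, p}{n-1}g_S$, so that $\dot k^1-(\tr\,\dot k^1)g_S=p$.

Then $V_+=\chi_0\cdot(\dot g,\dot k^1,\dot k^2)$ is a variation of $\mD_+=(g_S,0,k_S)$ supported in $B_4$. By (\ref{1.23}), it satisfies
\begin{align}\label{1.26}
\dot\mu=\rho+\sigma_0,\qquad\dot J^1=\sigma_1,\qquad\dot J^2=\sigma_2,\qquad\dot\mC=[p,k_S],
\end{align}
where $\sigma_0,\,\sigma_1,\,\sigma_2$ are compactly supported in $B_4\setminus\overline{B_3}$. Before the cutoff, the vector field $\frac12(\partial_i\dot g_{ij}-\partial_j\dot g_{ii})$ is divergence free outside $B_3$, and its flux is ${\bf e}$ by (\ref{1.10}). From this, (\ref{1.8}) and (\ref{1.21}), one gets
\begin{align}\label{1.27}
\int\sigma_0\,dx=-{\bf e},\qquad\int\sigma_1\,dx=-{\bf p}.
\end{align}

Changing the signs of $k^2$ and $\dot k^2$, one gets a variation $V_-$ of $\mD_-=(g_S,0,-k_S)$. It satisfies (\ref{1.26}) with $\sigma_2$ and $[p,k_S]$ replaced by their negatives.

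\smallskip\noindent{\it Step 2. The background.}
By (\ref{1.25}), there is $\theta_1>0$ such that
\begin{align}\label{1.28}
{\bf e}\cosh\theta_1-|{\bf p}|\sinh\theta_1<0.
\end{align}
Let $S_1$ be the graph of $u_1=(\tanh\theta_1)\,x_1\,\chi_1(|x|)$, where $0\leq\chi_1\leq1$ has compact support, equals $1$ on a large interval $[0,r_1]$, and varies so slowly on the logarithmic scale that $|du_1|<1$. Let $g_1,\,k_1,\,N_1,\,Z_1$ be the associated quantities.

If $r_1$ is large, the flat part of $S_1$ over $B_{r_1}$ contains an isometric copy of $B_{20}$. On this copy, $k_1=0$, $N_1=\cosh\theta_1$, and $Z_1$ is a constant vector of length $\sinh\theta_1$. We identify the copy with $B_{20}$ by an isometry under which $Z_1$ is a negative multiple of ${\bf p}$. From now on, all balls of radius at most $20$ refer to this identification.

Fix $o\in\R^n$ with $|o|=10$, and let $O=\{-o,0,o\}$. Starting from $(g_1,k_1,0)$, we replace the trivial data on the unit balls centered at $-o$, $0$ and $o$ by translates of $\mD_+$, $\mD_-$ and $\mD_+$ respectively. In the resulting data $\mD=(g,k^1,k^2)$, the supports of $k^1$ and $k^2$ are disjoint. So $\mD$ is a background. It is trivial on the connected open set
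$$\Omega=B_{20}\setminus\bigcup_{o'\in O}\overline{B_1(o')}.$$

Consider the variation $V_+(\cdot+o)+2V_-+V_+(\cdot-o)$ of $\mD$. For it, one has
\begin{align}\label{1.29}
\dot J^2=\sigma_2(\cdot+o)-2\sigma_2+\sigma_2(\cdot-o).
\end{align}
Being a second difference, (\ref{1.29}) is orthogonal to all affine vector fields. By Lemma \ref{t1.1}, we can cancel it by changing $\dot k^2$ in a compact subset of $\Omega$. This does not affect $\dot\mu$, $\dot J^1$ or $\dot\mC$.

For any function or tensor $\phi$ supported in $B_4$, write $\widehat\phi=\phi(\cdot+o)+2\phi+\phi(\cdot-o)$. We have obtained a variation $V_1$ of $\mD$, compactly supported in $B_{20}$, such that
\begin{align}\label{1.30}
\dot\mu=\widehat\rho+\widehat\sigma_0,\qquad\dot J^1=\widehat\sigma_1,\qquad\dot J^2=0,\qquad c\big\|\dot\mC\big\|_{\tr}\leq\widehat\rho.
\end{align}
By (\ref{1.25}), the last inequality is strict on $\overline{B_2(o')}$ for $o'\in O$.

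\smallskip\noindent{\it Step 3. Removing the remaining errors.}
Let $\rho_1\geq0$ be a smooth function on $S_1$ which vanishes exactly on $\bigcup_{o'\in O}\overline{B_2(o')}$ and equals $|x|^{2-2n}$ near infinity. For $\delta_0>0$, Lemma \ref{t1.2} gives a variation $V'$ of $(g_1,k_1)$ such that
\begin{align}\label{1.31}
\dot\mu=\delta_0\rho_1-\widehat\sigma_0,\qquad\dot J=-\widehat\sigma_1.
\end{align}
By (\ref{1.10}) and (\ref{1.27}), its energy is given by
\begin{align}\label{1.32}
b_n\dot E=4\big({\bf e}\cosh\theta_1-|{\bf p}|\sinh\theta_1\big)+\delta_0\int_{S_1}N_1\rho_1\,dv_{g_1}.
\end{align}
The last integral is finite as $2n-2>n$. By (\ref{1.28}), we can fix $\delta_0>0$ so that $\dot E<0$.

It remains to make $V'$ vanish where $\mD$ differs from $(g_1,k_1,0)$. For $o'\in O$, the right hand sides in (\ref{1.31}) vanish on $B_2(o')$, where $(g_1,k_1)$ is trivial. Take $\zeta\in C_c^\infty(B_2(o'))$ equal to $1$ near $\overline{B_1(o')}$. The expressions (\ref{1.8}) for $\zeta V'$ are compactly supported in the annulus $B_2(o')\setminus\overline{B_1(o')}$. By integration by parts, they are orthogonal to the affine functions and to the Killing fields respectively. By Lemma \ref{t1.1}, there is a variation $V''$, compactly supported in this annulus, with the same expressions (\ref{1.8}). We replace $V'$ by $V'-\zeta V'+V''$, which preserves (\ref{1.31}) and (\ref{1.32}).

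After doing so for each $o'\in O$, we get a variation which vanishes near the three closed unit balls. Together with $\dot k^2=0$, it defines a variation $V_2$ of $\mD$. For $V_2$, the quantities $\dot\mu$ and $\dot J^1$ are given by (\ref{1.31}), while $\dot J^2=0$ and $\dot\mC=0$.

By (\ref{1.30})--(\ref{1.32}), the variation $V=V_1+V_2$ has $\dot\mu=\widehat\rho+\delta_0\rho_1$, $\dot\mJ=0$ and $\dot E<0$, and it satisfies (\ref{1.24}). This proves (i).

\smallskip
For (ii), we perform the same construction with $c=0$, $\rho=0$ and $\delta_0=0$. Then $\dot\mu=0$ and $\dot\mJ=0$. Since ${\bf e}=0$ and ${\bf p}\neq0$, the inequality (\ref{1.28}) holds for any $\theta_1>0$, and so $\dot E<0$. We keep $\chi_1$ fixed and take $\theta_1$ small. By Lemma \ref{t1.3}, the function defining $S$ can be taken small as well. Thus $\mD$ is as close to the trivial data as we wish.
\end{proof}

\subsection{The nonlinear problem}\label{s1.5}

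Given a background $\mD$ and a variation $V$ as in Proposition \ref{t1.5}, set $\mD_\varepsilon=\mD+\varepsilon V$. For small $\varepsilon>0$, its first component is a complete Riemannian metric. Let $\mu_\varepsilon$, $\mJ_\varepsilon$, $\mC_\varepsilon$ be the associated quantities. By (\ref{1.7}) and Taylor's formula, there is $C>0$ such that
\begin{align}\label{1.33}
|\mu_\varepsilon-\varepsilon\dot\mu|+\big|\mJ_\varepsilon-\varepsilon\dot\mJ\big|+\big|\mC_\varepsilon-\varepsilon\dot\mC\big|\leq C\varepsilon^2(1+|x|)^{2-2n}.
\end{align}
In particular, $\mu_\varepsilon$ and $\mJ_\varepsilon$ are integrable, so that $\mD_\varepsilon$ is asymptotically flat. Since the first expression in (\ref{0.2}) is linear in $g$, one has
\begin{align}\label{1.34}
E(\mD_\varepsilon)=\varepsilon\dot E<0.
\end{align}

\begin{proof}[Proof of Theorem \ref{t0.2}(ii)]
Take $\mD$ and $V$ from Proposition \ref{t1.5}(i). There is $\delta_1>0$ such that $\dot\mu-c\|\dot\mC\|_{\tr}\geq\delta_1(1+|x|)^{2-2n}$. As $\dot\mJ=0$ and $\dot\mC$ has compact support, (\ref{1.33}) gives
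$$\mu_\varepsilon-A\|\mJ_\varepsilon\|_{\tr}-c\|\mC_\varepsilon\|_{\tr}\geq\big(\delta_1\varepsilon-C'\varepsilon^2\big)(1+|x|)^{2-2n},$$
where the norms are those of the metric of $\mD_\varepsilon$, and $C'$ does not depend on $\varepsilon$. For small $\varepsilon>0$, this and (\ref{1.34}) prove the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t0.3}]
Let $\mathcal U$ be a small ball around the trivial data in $C^{2,1/2}_{-q}\times(C^{1,1/2}_{-1-q})^2$. Then $\Phi=(\mu,J^1,J^2)$ is a smooth map from $\mathcal U$ to $C^{0,1/2}_{-2-q}$.

For a triple $\xi=(\varphi,Y^1,Y^2)\in C^{2,1/2}_{-q}$ consisting of a function and two vector fields, define $L\xi=(\dot g,\dot k^1,\dot k^2)$ by
$$\dot g_{ij}=2\varphi\,\delta_{ij},\qquad\dot k^\alpha_{ij}-\dot k^\alpha_{ll}\,\delta_{ij}=\partial_iY^\alpha_j+\partial_jY_i^\alpha-(\partial_lY^\alpha_l)\delta_{ij}.$$
By (\ref{1.8}), the derivative of $\Phi$ at the trivial data sends $L\xi$ to $(-(n-1)\Delta\varphi,\Delta Y^1,\Delta Y^2)$. Recall that $\Delta:C^{2,1/2}_{-q}(\R^n)\to C^{0,1/2}_{-2-q}(\R^n)$ is an isomorphism for $0<q<n-2$ (cf. \cite[\S9]{LP87}). By the implicit function theorem, for any $\mD'$ close enough to the trivial data there is $\xi$ such that
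\begin{align}\label{1.35}
\Phi(\mD'+L\xi)=0,\qquad\|\xi\|\leq C\|\Phi(\mD')\|,
\end{align}
with $C$ independent of $\mD'$. The equation in (\ref{1.35}) is a quasilinear elliptic system for $\xi$, so $\xi$ is smooth if $\mD'$ is smooth.

We apply this to $\mD'=\mD_\varepsilon$, where $\mD$ and $V$ are given by Proposition \ref{t1.5}(ii), with $\mD$ close to the trivial data. By (\ref{1.33}), $\|\Phi(\mD_\varepsilon)\|=O(\varepsilon^2)$. Hence there are smooth vacuum data $\mD_\varepsilon'$ at distance $O(\varepsilon^2)$ from $\mD_\varepsilon$.

To compare the energies, set $\mathcal N=\mu-\frac12(\partial_i\partial_jg_{ij}-\Delta g_{ii})$. It is a sum of terms of the form $(g-\delta)\,\partial^2g$, $\partial g\,\partial g$ and $k^\alpha k^\alpha$, with coefficients depending smoothly on $g$. Since $2+2q>n$, $\mathcal N$ is a Lipschitz map from $\mathcal U$ to $L^1(\R^n)$. For asymptotically flat data in $\mathcal U$, the divergence theorem gives
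\begin{align}\label{1.36}
b_nE=\int_{\R^n}(\mu-\mathcal N)\,dx.
\end{align}
By (\ref{1.33}), $\int|\mu_\varepsilon|\,dx=O(\varepsilon^2)$. From (\ref{1.34}) and (\ref{1.36}), one gets $E(\mD_\varepsilon')=\varepsilon\dot E+O(\varepsilon^2)$, which is negative for small $\varepsilon>0$.
\end{proof}

\begin{rem}\label{t1.6}
The rescaling $(g,k^\alpha)\mapsto(\lambda^2g,\lambda k^\alpha)$ preserves (\ref{0.4}) and the vacuum equations, and multiplies $E$ by $\lambda^{n-2}$. Thus every negative number is the energy of some data satisfying (\ref{0.4}), and also of some vacuum data.
\end{rem}

\begin{rem}\label{t1.7}
When $n=3$, all $O(n)$-invariant norms on skew-symmetric matrices are proportional, so Theorem \ref{t0.2} determines exactly which of these norms can be used for the commutators. When $n\geq4$, it shows that such a norm must be at least $\frac12\|\cdot\|_{\tr}$ on matrices of rank two. We do not decide whether it may be smaller on matrices of higher rank, nor whether the spin assumption in Theorem \ref{t0.2}(i) can be removed.
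\end{rem}

\begin{thebibliography}{99}

\bibitem{BO96} R. Beig and N. \'O Murchadha, The momentum constraints of general relativity and spatial conformal isometries. {\it Comm. Math. Phys.} 176 (1996), 723--738.

\bibitem{BW26} S. Brendle and Y. Wang, On the spacetime positive energy theorem in arbitrary dimension. arXiv:2604.18561.

\bibitem{CHZ12} D. Chen, O. Hijazi and X. Zhang, The Dirac-Witten operator on pseudo-Riemannian manifolds. {\it Math. Z.} 271 (2012), 357--372.

\bibitem{CS06} J. Corvino and R. Schoen, On the asymptotics for the vacuum Einstein constraint equations. {\it J. Differential Geom.} 73 (2006), 185--217.

\bibitem{D12} E. Delay, Smooth compactly supported solutions of some underdetermined elliptic PDE, with gluing applications. {\it Comm. Partial Differential Equations} 37 (2012), 1689--1716.

\bibitem{EHLS16} M. Eichmair, L.-H. Huang, D. A. Lee and R. Schoen, The spacetime positive mass theorem in dimensions less than eight. {\it J. Eur. Math. Soc.} 18 (2016), 83--121.

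\bibitem{F26} C. Fang, Spacetime positive mass theorem with boundary for multiple time dimensions. arXiv:2609.19711.

\bibitem{HKLZ26} S. Hirsch, M. Khuri, M. Lesourd and Y. Zhang, The hyperboloidal and spacetime positive mass theorem in all dimensions. arXiv:2604.24746.

\bibitem{HPZ26} S. Hirsch, A. Payne and Y. Zhang, The spacetime positive mass theorem with multiple time dimensions. arXiv:2602.20081.

\bibitem{L19} D. A. Lee, {\it Geometric Relativity}. Grad. Stud. Math. 201, Amer. Math. Soc., 2019.

\bibitem{LP87} J. M. Lee and T. H. Parker, The Yamabe problem. {\it Bull. Amer. Math. Soc.} 17 (1987), 37--91.

\bibitem{SY81} R. Schoen and S.-T. Yau, Proof of the positive mass theorem II. {\it Comm. Math. Phys.} 79 (1981), 231--260.

\bibitem{W81} E. Witten, A new proof of the positive energy theorem. {\it Comm. Math. Phys.} 80 (1981), 381--402.

\end{thebibliography}

\end{document}
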